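\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{lemma}[theorem]{{\bf Lemma}}

\newcommand{\cc}{{\bf c}}
\newcommand{\dev}{\mathit{dev}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\SLTwoC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Circle Packings and the Schwarzian Derivative]{%
  Circle Packings, the Schwarzian Derivative \\ and Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a one-vertex triangulation of a closed oriented surface of
genus $g\ge 2$, and $\mathcal{C}_\tau$ the space of projective structures
equipped with a circle packing whose nerve is $\tau$. Kojima, Mizushima
and Tan proved that the natural map from $\mathcal{C}_\tau$ to
Teichm\"uller space is proper. We give a short proof which uses only the
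Kraus--Nehari bound for univalent functions, Gronwall's inequality and
plane geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, and fix a
graph $\tau$ on it whose preimage triangulates the universal cover.
Kojima, Mizushima and Tan \cite{KMT1} parameterized the pairs $(S,P)$,
where $S$ is a projective structure on $\Sigma_g$ and $P$ is a circle
packing on $S$ with nerve isotopic to $\tau$, by attaching a positive
cross ratio to each edge. Their parameter space $\mathcal{C}_\tau$ comes
with continuous maps
\[
  \mathcal{C}_\tau \xrightarrow{\ f\ } \mathcal{P}_g
  \xrightarrow{\ u\ } \mathcal{T}_g
\]
to the space of projective structures and to Teichm\"uller space. The
forgetting map $f$ discards the packing, and the uniformization map $u$
retains only the complex structure. They conjectured that $u\circ f$ is a
homeomorphism, and in \cite{KMT2} they established the following part of
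the conjecture. Our aim is to give it an elementary proof.

\begin{theorem}\label{thm:main}
If $g\ge2$ and $\tau$ has a single vertex, then
$u\circ f:\mathcal{C}_\tau\to\mathcal{T}_g$ is proper.
\end{theorem}

The proof in \cite{KMT2} combines Thurston's description of
$\mathcal{P}_g$ by pleated surfaces, a case analysis of degenerating
circles, Tanigawa's inequality for harmonic maps \cite{Tan} and Wolf's
properness of the energy \cite{Wol}. Schlenker and Yarmola \cite{SY} later
proved properness for every $\tau$, and for Delaunay circle patterns, by
means of ideal polyhedra in hyperbolic ends. We do not recover that more
general result. See also Dannenberg's thesis \cite{Dan}, which according
to \cite{BW} proves properness under technical assumptions.

The argument below needs no laminations, harmonic maps or
three-dimensional geometry. Write $\varphi$ for the Schwarzian of $S$,
and $L$ for the logarithm of one plus the largest cross ratio. Over a
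compact subset of $\mathcal{T}_g$ we show that
\[
  \|\varphi\|\le \mathrm{const}\cdot(1+L)
  \qquad\text{and}\qquad
  L\le \mathrm{const}\cdot\bigl(1+\sqrt{\|\varphi\|}\,\bigr).
\]
Together these inequalities bound $L$, which is what the theorem requires.

Several of the ideas have precedents. Tanigawa \cite{Tan} also plays a
linear bound for an area against a quadratic one. Applying the
Kraus--Nehari bound on disks in a projective surface is a familiar device,
see \cite{KM,Dum2}, and the ideal polygons of \S4 correspond to the faces
of the ideal polyhedra in \cite{SY}. On a fixed Riemann surface, the growth
rate in Lemma \ref{lem:ode} is the easy half of a theorem of Dumas
\cite{Dum2}. The description of disks by Hermitian forms is classical, and
was applied to these packings by Bonsante and Wolf \cite{BW}. What is new
here, to our knowledge, is the pair of explicit inequalities in Lemmas
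\ref{lem:area} and \ref{lem:ring}, and the way they are combined.

The paper is arranged as follows. After fixing notation in \S2, we
describe $\mathcal{C}_\tau$ in \S3 and check that it is closed. In \S4 we
bound the Schwarzian by the cross ratios. Up to this point $\tau$ may have
any number of vertices. In \S5 we bound the cross ratios by the holonomy,
and the holonomy by the Schwarzian. The theorem is deduced in \S6.

\section{Preliminaries}

We omit the subscripts $g$ and $\tau$ from now on. Let $E$ be the set of
edges of $\tau$, let $\Delta$ be the unit disk, and let
$\Sch\psi=(\psi''/\psi')'-\frac12(\psi''/\psi')^2$ be the Schwarzian
derivative. A structure $S\in\mathcal{P}$ determines the following
objects, for which we refer to \cite{Dum1}.

\begin{itemize}
\item The Riemann surface $X=u(S)$. Uniformizing it, we identify
$\widetilde S$ with $\Delta$, so that $\pi_1(\Sigma)$ acts on $\Delta$ by
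M\"obius transformations. With the usual normalization, this action
depends continuously on $X\in\mathcal{T}$.

\item A locally biholomorphic developing map $\dev:\Delta\to\Chat$, unique
up to composition with a M\"obius transformation, and its holonomy $\rho$,
defined by $\dev\circ\gamma=\rho(\gamma)\circ\dev$. We write
$\|\rho(\gamma)\|\ge1$ for the operator norm of either matrix in $\SLTwoC$
which represents $\rho(\gamma)$.

\item The Schwarzian $\varphi=\Sch(\dev)$. It is holomorphic and satisfies
$\varphi(\gamma z)\gamma'(z)^2=\varphi(z)$, so it is a quadratic
differential on $X$. We put $\|\varphi\|=\int_X|\varphi|$. If
$y_1,y_2$ are independent solutions of $y''+\frac12\varphi y=0$, then
$y_1/y_2$ is a developing map of $S$.
\end{itemize}

We will use the following classical consequence of the area theorem.

\begin{theorem}[Kraus \cite{Kra}, Nehari \cite{Neh}]\label{thm:KN}
Let $B\subset\Chat$ be an open round disk and $\lambda_B|dz|$ its
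hyperbolic metric of curvature $-1$. Every injective holomorphic function
$\psi$ on $B$ satisfies $|\Sch\psi|\le\frac32\lambda_B^2$.
\end{theorem}

\section{The Cross Ratio Parameter Space $\mathcal{C}$}

We review the definitions of \cite{KMT1}. A packing tiles $\widetilde S$
by closed disks and closed triangular interstices. The developing map
takes each tile homeomorphically onto a round disk, or onto one of the two
triangles enclosed by three mutually tangent disks.

Given an edge $e$, choose a directed lift of it. Let $D_1,D_3$ be the
disks at its ends, and $D_2,D_4$ the disks at the remaining vertices of
the two adjacent triangles. After a M\"obius transformation, and for a
suitable labelling of $D_2$ and $D_4$, their developed images are
\begin{align*}
  D_1&=\{\re z\le0\}\cup\{\infty\}, & D_2&=\{|z-\tfrac12|\le\tfrac12\},\\
  D_3&=\{\re z\ge1\}\cup\{\infty\}, & D_4&=\{|z-\tfrac12-ix|\le\tfrac12\},
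\end{align*}
with $x>0$. The two interstices develop onto the parts of the strip
$0\le\re z\le1$ below $D_2$ and above $D_4$. We call this the
\emph{normal position} for $e$, see Figure \ref{fig:normal}. The number
$x$ is the cross ratio $\cc(e)$. The images of $D_2$ and $D_4$ are allowed
to overlap.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.25]
\fill[gray!25] (-2.2,0)--(-1,0) arc (180:270:1)--(0,-1.5)--(-2.2,-1.5)--cycle;
\draw (0,-1.5)--(0,2.7) (1,-1.5)--(1,2.7);
\draw (0.5,0) circle (0.5);
\draw (0.5,1.6) circle (0.5);
\draw[dashed] (-2.2,0)--(3.2,0) (-2.2,1.6)--(3.2,1.6);
\draw[very thick] (0,0) rectangle (1,1.6);
\node at (-1.2,0.8) {$D_1$};  \node at (2.2,0.8) {$D_3$};
\node at (0.5,-0.23) {$D_2$}; \node at (0.5,1.83) {$D_4$};
\node at (0.5,0.8) {$R$};
\node[above left] at (0,0) {$0$};
\node[above right] at (1,0) {$1$};
\node[above left] at (0,1.6) {$ix$};
\end{tikzpicture}
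\end{center}
\caption{The normal position, with the rectangle $R$ and a half-lune
(shaded) used in \S4.}
\label{fig:normal}
\end{figure}

Let $x_1,\dots,x_m$ be the values of $\cc\in\mathbb{R}^E$ read clockwise
around a vertex, and put
\[
  W_j=\begin{pmatrix}a_j&b_j\\c_j&d_j\end{pmatrix}
  =\begin{pmatrix}0&1\\-1&x_1\end{pmatrix}\cdots
   \begin{pmatrix}0&1\\-1&x_j\end{pmatrix}.
\]
The space $\mathcal{C}\subset\mathbb{R}^E$ is defined by requiring, at
every vertex, that $W_m=-I$ and
\begin{equation}\label{eq:signs}
  a_j<0,\quad b_j>0,\quad c_j<0,\quad d_j>0\qquad(1\le j\le m-1),
\end{equation}
with the two exceptions $a_1=d_{m-1}=0$. Its identification with the set
of pairs $(S,P)$ is the main lemma of \cite{KMT1}. The next fact was
observed in \cite[\S3]{KMT2}, and we include a proof.

\begin{lemma}\label{lem:closed}
$\mathcal{C}$ is closed in $\mathbb{R}^E$.
\end{lemma}

\begin{proof}
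At a limit point, the equalities persist and \eqref{eq:signs} holds with
weak inequalities. For $1\le j\le m-1$ we then have
$-b_jc_j=1-a_jd_j\ge1$, so $b_j>0$ and $c_j<0$. The remaining strict
inequalities follow from $a_{j+1}=-b_j$ and $d_j=-c_{j+1}$.
\end{proof}

\section{The Schwarzian is Bounded by the Cross Ratios}

\begin{lemma}\label{lem:area}
For every $\cc\in\mathcal{C}$, the Schwarzian of $S=f(\cc)$ satisfies
\[
  \|\varphi\|\le3\pi\sum_{e\in E}\bigl(3+\log(1+\cc(e))\bigr).
\]
\end{lemma}

\noindent{\it Remark.} Nothing is assumed here about the number of
vertices of $\tau$ or about the complex structure.

\begin{proof}
Take the normal position for an edge $e$, and let $R$ be the closed
rectangle with corners $0,1,1+ix,ix$. The domain
$\Omega=\Chat\setminus R$ is covered by six closed sets: $D_1$, $D_3$, the
two interstices, the lower half of $D_2$ and the upper half of $D_4$.
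Within $\Omega$, two of them meet only along a side, or at a tangency
point, which the corresponding tiles share in $\widetilde S$. Hence the
inverses of $\dev$ on the six tiles fit together to a continuous map
$\psi:\Omega\to\Delta$ with $\dev\circ\psi=\mathrm{id}$. Such a map is
injective and holomorphic, and the chain rule for the Schwarzian gives
$\psi^*\varphi=-\Sch\psi$. By Theorem \ref{thm:KN},
\begin{equation}\label{eq:KN}
  |\psi^*\varphi|\le\tfrac32\lambda_B^2
  \qquad\text{on every open round disk }B\subset\Omega .
\end{equation}

In each disk of the packing, the tangency points span an ideal polygon for
the hyperbolic metric of that disk. The rest of the disk consists of
\emph{lunes}, one outside each side of the polygon. We integrate
$|\varphi|$ separately over the polygons, interstices and lunes.

\smallskip
\noindent{\it Polygons and interstices.}
The polygon of $D_1$ is an ideal polygon of $B=\{\re z<0\}$, and the lower
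interstice is an ideal triangle of $B=\{\im z<0\}$. Every polygon and
every interstice occurs in this way for some directed edge. An ideal
$m$-gon has area $(m-2)\pi$, the valences of $\tau$ add up to $2|E|$, and
there are $2|E|/3$ interstices. By \eqref{eq:KN}, these pieces contribute
at most
\[
  \tfrac32\,\pi\,\bigl(2|E|+\tfrac23|E|\bigr)=4\pi|E|.
\]

\smallskip
\noindent{\it Lunes.}
A lune with ends $p,q$ borders an interstice with vertices $p,q,s$. Let
$\zeta$ be the projective coordinate in which $p,q,s$ are $\infty,0,1$,
and call the part $|\zeta|\ge1$ of the lune its \emph{half-lune at $p$}.
Exchanging $p$ and $q$ replaces $\zeta$ by $1/\zeta$, so every lune is the
union of its two half-lunes.

In the normal position for $e$, the four lunes ending at the tangency
point $\infty$ are the quadrants opposite to $R$ at its four corners.
Their half-lunes at $\infty$ consist of the points at distance at least
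$1$ from the respective corner. By the symmetry of $\Omega$, it is enough
to consider
\[
  \{\re z<0,\ \im z<0,\ |z|\ge1\}.
\]
Put $r=1+x$. A point $z$ of this set lies in the half-plane
$B=\{w:\re(w\bar z)>0\}$, which misses $R$ and has $\lambda_B(z)=1/|z|$.
If $|z|>2r$, we use instead the disk $B=\{|w|>r\}\cup\{\infty\}$, which
also misses $R$ and has $\lambda_B(z)=2r/(|z|^2-r^2)$. By \eqref{eq:KN},
the half-lune contributes at most
\[
  \frac32\cdot\frac\pi2\left(\int_1^{2r}\frac{dt}{t}
  +\int_{2r}^\infty\frac{4r^2t\,dt}{(t^2-r^2)^2}\right)
  =\frac{3\pi}{4}\Bigl(\log 2r+\frac23\Bigr).
\]

There are four half-lunes for each edge. Adding all contributions gives
$\|\varphi\|\le3\pi\sum_e\bigl(2+\log2+\log(1+\cc(e))\bigr)$, and the
lemma follows.
\end{proof}

\section{The Cross Ratios are Bounded by the Schwarzian}

Assume now that $\tau$ has one vertex, and fix a lift $v$ of it. Let $F$
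be the finite set of those $\gamma\in\pi_1(\Sigma)$ for which $\gamma v$
is adjacent to $v$. This set does not depend on $\cc$.

\begin{lemma}\label{lem:ring}
Let $\cc\in\mathcal{C}$, and let $\rho$ be the holonomy of any developing
map of $f(\cc)$. Then for every edge $e$,
\[
  \cc(e)\le1+\max_{\gamma\in F}\|\rho(\gamma)\|^2 .
\]
\end{lemma}

\noindent{\it Remark.} This takes the place of the analysis of traces in
\cite[\S5]{KMT2}. It is the only step which needs $\tau$ to have one
vertex.

\begin{proof}
Identify $z\in\mathbb{C}$ with the line through $(z,1)$ in $\mathbb{C}^2$.
A closed round disk $D$ is the set $\{h_D\le0\}$ for a unique Hermitian
form $h_D$ of determinant $-1$, and $h_{MD}=h_D\circ M^{-1}$ for
$M\in\SLTwoC$. Let $\|h\|$ be the maximum of $|h|$ on the unit sphere of
$\mathbb{C}^2$. Since $\|M^{-1}\|=\|M\|$, we have
\begin{equation}\label{eq:distort}
  \|h_{MD}\|\le\|M\|^2\,\|h_D\|.
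\end{equation}

Lift $e$ to an edge starting at $v$, and let $h_j$ be the form of the
developed disk $D_j$. In normal position, the values at $(z,1)$ are
\[
  h_1=2\re z,\qquad h_2=2|z|^2-2\re z,\qquad h_4=2|z-ix|^2-2\re z .
\]
Now $2|z|^2+2|z-ix|^2\ge4(\re z)^2+x^2\ge4x|\re z|$. By homogeneity and
continuity it follows that
\[
  2x\,|h_1|\le2h_1+h_2+h_4\qquad\text{on }\mathbb{C}^2 .
\]
This inequality is invariant under $\SLTwoC$, so it also holds for the
given developing map. Therefore
$2x\|h_1\|\le2\|h_1\|+\|h_2\|+\|h_4\|$. Each of $D_2$ and $D_4$ is of the
form $\rho(\gamma)D_1$ with $\gamma\in F$. Apply \eqref{eq:distort} and
divide by $2\|h_1\|$.
\end{proof}

It remains to estimate the holonomy. The packing plays no role in this.

\begin{lemma}\label{lem:ode}
For each compact set $K\subset\mathcal{T}$ there is a constant $A$ such
that every $S\in u^{-1}(K)$ has a developing map whose holonomy satisfies
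\[
  \log\|\rho(\gamma)\|\le A\bigl(1+\sqrt{\|\varphi\|}\,\bigr)
  \qquad(\gamma\in F).
\]
\end{lemma}

\begin{proof}
By compactness, there is $r<1$ such that $|\gamma(0)|\le r$ for all
$\gamma\in F$ and $X\in K$. The injectivity radius is bounded below on
$K$. So there is also $\delta>0$ such that, for $|z|\le r$ and $X\in K$,
the euclidean disk of radius $\delta$ about $z$ lies in $\Delta$ and
embeds in $X$. The mean value inequality gives
\[
  |\varphi(z)|\le\frac{\|\varphi\|}{\pi\delta^2}\le k^2
  \quad\text{for }|z|\le r,
  \qquad\text{where }k=1+\frac{\sqrt{\|\varphi\|}}{\delta}.
\]

Let $\xi:\Delta\to\mathbb{C}^2$ be the solution of
$\xi''=-\frac12\varphi\,\xi$ for which the matrix $Y=(\xi\ \ \xi')$
satisfies $Y(0)=I$. Then $\det Y=1$, and we take the ratio of the two
components of $\xi$ as the developing map. The vector
$\eta=(\xi,\xi'/k)\in\mathbb{C}^4$ satisfies $|\eta'|\le k|\eta|$ on
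$|z|\le r$, and $|\eta(0)|\le\sqrt2$. Gronwall's inequality along radii
yields
\[
  \|Y(z)\|\le k\,|\eta(z)|\le\sqrt2\,k\,e^{k}\le e^{2k}\qquad(|z|\le r).
\]

Write $\gamma\in F$ as $\gamma z=(az+b)/(cz+d)$ with $ad-bc=1$. Because
$\varphi$ is invariant, $(cz+d)\,\xi(\gamma z)$ solves the same
differential equation as $\xi$. Hence it equals $M\xi(z)$ for a constant
matrix $M$, and $M$ represents $\rho(\gamma)$. Comparing values and first
derivatives at $0$, we find
\[
  M=Y(\gamma(0))\begin{pmatrix}d&c\\0&1/d\end{pmatrix}\in\SLTwoC .
\]
As $\gamma$ preserves $\Delta$, we have
$|c|<|d|=(1-|\gamma(0)|^2)^{-1/2}$. Thus
$\|M\|\le2(1-r^2)^{-1/2}e^{2k}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\subset\mathcal{T}$ be compact and let $\cc\in(u\circ f)^{-1}(K)$.
Put $L=\log(1+\max_e\cc(e))$, and use the developing map of $f(\cc)$
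provided by Lemma \ref{lem:ode}. Lemma \ref{lem:ring} gives
$e^L\le3\max_{\gamma\in F}\|\rho(\gamma)\|^2$. Lemmas \ref{lem:ode} and
\ref{lem:area} then give
\[
  L\le\log3+2A\bigl(1+\sqrt{\|\varphi\|}\,\bigr)
   \le\log3+2A\Bigl(1+\sqrt{3\pi|E|\,(3+L)}\,\Bigr).
\]
The right side grows only like $\sqrt L$, so $L$ is bounded in terms of
$K$ and $\tau$. Cross ratios are positive, and hence $(u\circ f)^{-1}(K)$
is bounded in $\mathbb{R}^E$. It is closed in $\mathcal{C}$ by continuity,
and so closed in $\mathbb{R}^E$ by Lemma \ref{lem:closed}. Therefore it is
compact.
\end{proof}

\end{document}
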